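\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ov}{\overline}
\newcommand{\cyc}{\sum_{\rm cyc}}
\begin{document}

\title{Which Vassiliev knot invariants are quantum states of gravity?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Br\"ugmann, Gambini and Pullin conjectured that all the coefficients $J_n$ of the Jones polynomial, expanded in the cosmological constant, solve the vacuum Hamiltonian constraint $H_0$ of the loop representation. This is true for $J_2$, and Griego showed that it fails for $J_3$. We settle the question at every order and for every Vassiliev invariant. We obtain $H_0J_n$ in closed form for all $n$, and we prove that the only invariants of finite order annihilated by $H_0$ are the combinations of the constant and $J_2$. With a cosmological constant, all the power series solutions are generated by the Kauffman bracket and the exponential of the Gauss self-linking number. The coefficients of these two series also span all the invariants of finite order that obey the Mandelstam identities.
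\end{abstract}

\section{Introduction}

In Ashtekar's variables \cite{As} the states of quantum gravity can be written as functions of loops, and the diffeomorphism constraint makes them knot invariants \cite{RoSm}. Two conditions remain. A state has to obey the Mandelstam identities, which record that the gauge group is $SU(2)$, and it has to solve the Hamiltonian constraint. It is natural to ask which knot invariants pass these tests.

The known nondegenerate examples come from Chern-Simons theory. The Kauffman bracket \cite{BrGaPu1} and the exponential of the Gauss self-linking number \cite{GaPu} solve the constraint with cosmological constant $\Lambda$. The second coefficient $J_2$ of the Jones polynomial solves the vacuum constraint \cite{BrGaPu2,GaPuLat}, and the same was conjectured for all the coefficients $J_n$ \cite{BrGaPu3}. Griego \cite{Gr1,Gr2} computed $H_0J_3$ with extended loops and found that it does not vanish. He left open whether $J_3$ might be a state on a restricted set of loops. He also asked which invariants built from the Chern-Simons propagators obey the Mandelstam identities, and whether there are solutions other than the three just mentioned.

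Later work examined these questions at orders up to three \cite{Gr3,Shao}. Vassiliev invariants were then proposed as a general arena for the theory, on the ground that their loop derivative exists as a distribution \cite{GaGrPu,DiGaGrPu}. The framing independent ones were found to solve the constraints at trivalent vertices of spin networks. The volume vanishes at such vertices, and higher valence was left open. As far as we know, neither $H_0J_n$ for $n\geq4$ nor the kernel of $H_0$ among the Vassiliev invariants has been determined.

Our purpose is to solve these problems for the Hamiltonian of \cite{Gr1}. By a wavefunction of finite order we mean a Vassiliev invariant that does not depend on the orientation of the loop and may depend polynomially on the self-linking number $\varphi_G$. We establish four results.

\begin{itemize}
\item[(I)] {\it For all $n$, and at an intersection of any multiplicity, $H_0J_n$ is given by the closed formula (\ref{allorders}).}

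\item[(II)] {\it A wavefunction $\psi$ of finite order satisfies $H_0\psi=0$ if and only if $\psi=c_0+c_2J_2$. In particular $H_0J_n\neq0$ for every $n\geq3$. If $\psi$ has order $n\geq3$, any loop with one triple point and noncoplanar tangents is at most $n-1$ crossing changes away from a loop on which $H_0\psi\neq0$.}

\item[(III)] {\it A power series in $\Lambda$ with coefficients of finite order solves the constraint with cosmological constant if and only if it equals
\[
a(\Lambda)\,e^{-\Lambda\varphi_G}+b(\Lambda)\,\Lambda^{-2}\bigl(K_\Lambda-e^{-\Lambda\varphi_G}\bigr),
\]
where $K_\Lambda=\sum\Lambda^mK_m$ is the Kauffman bracket and $a$, $b$ are numerical power series.}

\item[(IV)] {\it A wavefunction of finite order obeys the Mandelstam identities if and only if it is a linear combination of the $K_m$ and the powers $\varphi_G^m$.}
\end{itemize}

The Mandelstam identities are not assumed in (II) and (III). As in \cite{Gr1,Gr2,GaGrPu}, the action of the constraint on a knot invariant rests on a formal rule for the loop derivative. We take the resulting expression (\ref{ham}) as the definition of the operator, and everything after that point is exact. Statement (IV) does not involve the Hamiltonian.

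Section 2 defines the wavefunctions. In Sect.~3 the constraints are written in terms of chord diagrams and (I) is derived. Section 4 contains the proof of (II), followed by those of (III) and (IV) in Sects.~4.1 and 4.2. The scope of the results is discussed in Sect.~5. Two derivations are placed in the appendixes.

\section{The Chern-Simons state and the wavefunctions of finite order}

We use the normalizations of \cite{Gr1}, in which $H_\Lambda=H_0+\Lambda\det q$. The exponential of the Chern-Simons form solves this constraint \cite{Ko}, and its loop transform is the Kauffman bracket \cite{Wi,BrGaPu1},
\begin{equation}
K_\Lambda=e^{-\Lambda\varphi_G}J_\Lambda,\qquad J_\Lambda=\sum_{n\geq0}\Lambda^nJ_n .
\end{equation}
Each coefficient is a sum of integrals of propagators multiplied by group factors. The general Vassiliev invariant is obtained by letting the group factors be arbitrary \cite{Kon,BN}. We recall this construction in a notation suited to the Hamiltonian.

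A chord diagram of degree $n$ on $p$ strands is a list of $p$ words in which $n$ letters appear twice each. The names of the letters do not matter. Words are denoted by capitals, letters by $s,t,u$, and the empty word by $1$. All operations are extended linearly to sums of words, and $[A,B]=AB-BA$. The overline operation is
\begin{equation}
\ov{s_1\cdots s_k}=(-1)^k\,s_k\cdots s_1 .
\end{equation}
A combination of words is {\it even} if $\ov A=A$ and {\it odd} if $\ov A=-A$. A single letter is odd.

For a complex function $w$ of the diagrams on one strand put
\begin{equation}
w'(A|B):=w(tAtB),
\end{equation}
where $t$ is a new letter. We call $A$ and $B$ the lobes of the chord $t$. The function $w$ is a {\it weight system} if $w(AB)=w(BA)$, $w(\ov A)=w(A)$, and the four term relation holds:
\begin{equation}
w'([s,A]\,|B)+w'(A|\,[s,B])=0 .
\label{4T}
\end{equation}
In all such formulas the arguments together contain each letter exactly twice. The first two conditions give
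\begin{equation}
w'(A|B)=w'(B|A)=w'(\ov A|\ov B).
\label{sym}
\end{equation}

Let $\gamma$ be a framed loop whose only multiple point is $x$, through which it passes smoothly $p$ times. The passages cut it into $p$ petals. The integrals are collected in a series $Z(\gamma)=1+\cdots$ of diagrams on $p$ strands, one for each petal, taken modulo the four term relation. We need only two of its properties.

\begin{itemize}
\item[(Z1)] Suppose that the loop has in addition $k$ transversal double points away from $x$. The alternating sum of $Z$ over their $2^k$ resolutions equals the chord diagram of the double points, plus terms of degree greater than $k$.
\item[(Z2)] Distributing the chords of $Z$ between two copies of the strands in all possible ways gives $Z\otimes Z$.
\end{itemize}

Such a series exists. Remove a small ball around $x$ and identify its complement in $S^3$ with a cube, so that the petals become a framed string link. The identification is fixed once for each arrangement of the strands inside the ball. The framed Kontsevich integral of string links satisfies (Z1) and (Z2) \cite{LeMu,CDM}. Nothing below depends on this particular way of treating the intersection.

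Let $\eta$ be a loop that runs once along each petal, in any order and direction. We form $Z(\eta)$ by concatenating the words of $Z(\gamma)$ in that order, with an overline for each reversed petal. A {\it wavefunction of order $n$} is
\begin{equation}
\psi(\eta)=w(Z(\eta)),\qquad w=w_0+\cdots+w_n,\quad w_n\neq0,
\end{equation}
where $w_k$ is a weight system supported in degree $k$. By Kontsevich's theorem \cite{Kon,BN,CDM}, on knots these are exactly the orientation independent polynomials in $\varphi_G$ whose coefficients are Vassiliev invariants. The class contains the coefficients of the Conway, HOMFLY, Kauffman and colored Jones polynomials, and all their products. When $\eta=\eta_1\eta_2$ is cut at $x$ we also define, term by term in $Z$,
\begin{equation}
\psi'(\eta_1|\eta_2):=w'\bigl(Z(\eta_1)\,|\,Z(\eta_2)\bigr).
\end{equation}

By (Z2), the product of two wavefunctions with weights $w$ and $v$ has the weight $\sum_Sw(D_S)\,v(D_{S^c})$ on a diagram $D$. Here $S$ runs over the subsets of chords and $D_S$ retains the chords in $S$. The chord $t$ belongs either to $S$ or to its complement, so the prime obeys the Leibniz rule.

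The Gauss invariant $\varphi_G$ has the single weight $w(tt)=3/2$. As in \cite{Gr1}, $\varphi_G(\eta_1,\eta_2)$ denotes $3/4$ of the linking number, that is, $3/4$ of the coefficient in $Z$ of a chord from $\eta_1$ to $\eta_2$. It is additive in each argument and changes sign when one argument is reversed. We have
\begin{equation}
\varphi_G'=\tfrac32,\qquad
\varphi_G(\eta_1\eta_2)-\varphi_G(\eta_1\ov\eta_2)=4\varphi_G(\eta_1,\eta_2).
\label{gauss}
\end{equation}

The weight of $K_\Lambda$ on a diagram of degree $n$ is found by replacing the letters by Pauli matrices, contracting the two indices of each chord, and applying $\frac12(-\Lambda/2)^n\,{\rm Tr}$. The weight of $J_\Lambda=e^{\Lambda\varphi_G}K_\Lambda$ is then
\begin{equation}
w_J(D)=\sum_S\left(\tfrac32\Lambda\right)^{n-|S|}w_K(D_S).
\label{wJ}
\end{equation}
It vanishes if $D$ contains an isolated chord $tt$. In particular $J_0=1$ and $J_1=0$.

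Apply (\ref{wJ}) to the diagram made of $n-1\geq1$ parallel chords crossed by a chord $t$. The subsets that omit $t$ cancel among themselves. Since $\sigma_j\sigma_i\sigma_j=-\sigma_i$, the others add up to $-\frac32\Lambda(\frac32\Lambda+\frac12\Lambda)^{n-1}$. Thus
\begin{equation}
w_J(t\,s_1\cdots s_{n-1}\,t\,s_{n-1}\cdots s_1)=-3\cdot2^{n-2}\Lambda^n ,
\label{star}
\end{equation}
and $J_n$ has order exactly $n$ for every $n\geq2$. The values $-3$ and $-6$ for $n=2,3$ agree with the analytic expressions of $J_2$ and $J_3$ in \cite{Gr1}.

\section{A result for $H_0J_n$ at all orders}

We first express the two operators through $\psi$ and $\psi'$.

\subsection{Chord diagrams and the constraints}

A knot invariant responds to a small plaquette only when another strand pierces it. For a loop $\eta$ based at $x$, the loop derivative at the base point is accordingly
\begin{equation}
\Delta_{ab}(x)\,\psi(\eta)=-\epsilon_{abc}\sum_rT_r^{cx}\,\psi'(\eta_{<r}|\eta_{>r}).
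\label{loopder}
\end{equation}
The sum is over the passages of $\eta$ through $x$, $T_r^{cx}$ is the distributional tangent at the passage $r$, and $\eta_{<r}$, $\eta_{>r}$ are the portions before and after it. This is the usual variational formula of Chern-Simons theory \cite{BrGaPu1,Kau,GaGrPu}, with the two inserted generators written as a chord. In that form it applies to any weight system. Its sign and normalization are those of the explicit calculation in \cite{Gr2}.

Choose three passages $m<q<r$ of $\gamma$ through $x$. Let $\gamma_1$, $\gamma_2$, $\gamma_3$ be the portions of $\gamma$ from $m$ to $q$, from $q$ to $r$ and from $r$ to $m$, and put $\tau_{mqr}=\epsilon_{abc}T_m^{ax}T_q^{bx}T_r^{cx}$. In Appendix I we show that the operators of \cite{Gr1} become
\begin{align}
H_0\,\psi(\gamma)&=2\sum_{m<q<r}\tau_{mqr}\,{\cal H}\psi,&
{\cal H}\psi&=\cyc\bigl[\psi'(\gamma_1\ov\gamma_2|\gamma_3)+\psi'(\ov\gamma_1\gamma_2|\gamma_3)\bigr],
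\label{ham}\\
\det q\;\psi(\gamma)&=2\sum_{m<q<r}\tau_{mqr}\,{\cal D}\psi,&
{\cal D}\psi&=\cyc\bigl[\psi(\gamma_1\ov\gamma_2\gamma_3)+2\psi(\gamma_3\ov\gamma_2\gamma_1)\bigr].
\label{det}
\end{align}
The inner sums run over the cyclic permutations of $1,2,3$.

The factor $\tau_{mqr}$ is the determinant of three tangents times a singular factor that does not depend on the state. At a triple point with noncoplanar tangents there is only one term, so $H_0\psi=0$ means ${\cal H}\psi=0$. For the solutions found below each term of the sum vanishes separately, at any multiplicity and for any $Z$ satisfying (Z2).

\subsection{The calculation}

On $2\times2$ matrices the overline operation becomes $\ov M={\rm Tr}M-M$, and the Fierz identity reads $\sigma_iM\sigma_i=M+2\ov M$. Together with $\psi(\ov\eta_1\eta_2)=\psi(\eta_1\ov\eta_2)$ this gives
\begin{equation}
K_\Lambda'(\eta_1|\eta_2)=-\tfrac12\Lambda\bigl[K_\Lambda(\eta_1\eta_2)+2K_\Lambda(\eta_1\ov\eta_2)\bigr].
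\label{Kprime}
\end{equation}
Cyclicity and reversal allow us to write
\begin{equation}
\psi(\ov\gamma_1\gamma_2\gamma_3)=\psi(\gamma_3\ov\gamma_1\gamma_2),\quad
\psi(\gamma_1\ov\gamma_2\ov\gamma_3)=\psi(\gamma_2\ov\gamma_1\gamma_3),\quad
\psi(\ov\gamma_1\gamma_2\ov\gamma_3)=\psi(\gamma_3\ov\gamma_2\gamma_1).
\label{moves}
\end{equation}
Substitution of (\ref{Kprime}) in (\ref{ham}) then yields ${\cal H}K_\Lambda=-\Lambda{\cal D}K_\Lambda$.

For $G_\Lambda:=e^{-\Lambda\varphi_G}$ we have $G_\Lambda'=-\frac32\Lambda G_\Lambda$, and the order of the petals is immaterial. Both ${\cal H}G_\Lambda$ and $-\Lambda{\cal D}G_\Lambda$ are therefore equal to $-3\Lambda\cyc G_\Lambda(\gamma_1\ov\gamma_2\gamma_3)$. We recover in this way the known solutions \cite{BrGaPu1,GaPu}:
\begin{equation}
H_\Lambda K_\Lambda=0,\qquad H_\Lambda G_\Lambda=0 .
\label{known}
\end{equation}

For the Jones polynomial, the Leibniz rule with (\ref{gauss}) and (\ref{Kprime}) gives
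\begin{equation}
J_\Lambda'(\eta_1|\eta_2)=\Lambda\bigl[J_\Lambda(\eta_1\eta_2)-e^{4\Lambda\varphi_G(\eta_1,\eta_2)}J_\Lambda(\eta_1\ov\eta_2)\bigr].
\end{equation}
Write $\varphi_{ij}=\varphi_G(\gamma_i,\gamma_j)$. By (\ref{moves}), the two terms of ${\cal H}$ are
\begin{align*}
J_\Lambda'(\gamma_1\ov\gamma_2|\gamma_3)&=\Lambda\bigl[J_\Lambda(\gamma_1\ov\gamma_2\gamma_3)-e^{4\Lambda(\varphi_{13}-\varphi_{23})}J_\Lambda(\gamma_2\ov\gamma_1\gamma_3)\bigr],\\
J_\Lambda'(\ov\gamma_1\gamma_2|\gamma_3)&=\Lambda\bigl[J_\Lambda(\gamma_3\ov\gamma_1\gamma_2)-e^{4\Lambda(\varphi_{23}-\varphi_{13})}J_\Lambda(\gamma_3\ov\gamma_2\gamma_1)\bigr].
\end{align*}
Relabeling the terms inside the cyclic sum we arrive at
\begin{multline}
H_0J_\Lambda(\gamma)=2\Lambda\sum_{m<q<r}\tau_{mqr}\cyc\Bigl\{2J_\Lambda(\gamma_1\ov\gamma_2\gamma_3)\\
-\bigl[e^{4\Lambda(\varphi_{12}-\varphi_{13})}+e^{4\Lambda(\varphi_{23}-\varphi_{13})}\bigr]J_\Lambda(\gamma_3\ov\gamma_2\gamma_1)\Bigr\}.
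\label{allorders}
\end{multline}
The coefficient of $\Lambda^n$ expresses $H_0J_n$ through $J_0,\ldots,J_{n-1}$ and three linking numbers. This is (I).

The first order of (\ref{allorders}) vanishes trivially. The second order is proportional to $\cyc(\varphi_{12}+\varphi_{23}-2\varphi_{13})=0$, so $H_0J_2=0$. At third order we use the Mandelstam identity for $J_2=K_2-\frac12\varphi_G^2$, in the form
\[
J_2(\gamma_1\ov\gamma_2\gamma_3)-J_2(\gamma_3\ov\gamma_2\gamma_1)=J_2(\gamma_2\gamma_1\gamma_3)-J_2(\gamma_1\gamma_2\gamma_3),
\]
and find
\begin{equation}
H_0J_3=-12\sum_{m<q<r}\tau_{mqr}\Bigl\{J_2(\gamma_1\gamma_2\gamma_3)-J_2(\gamma_2\gamma_1\gamma_3)+\tfrac83\cyc(\varphi_{12}-\varphi_{13})^2\Bigr\}.
\label{third}
\end{equation}

This is the main formula of \cite{Gr1}, except that the coefficient printed there is $2$ instead of $8/3$. The difference comes from one step in Sect.~4 of that paper, where a product of two propagators is converted into a squared difference of linking numbers. With the definitions given there, the conversion factor is $\frac14(\frac43)^2=\frac49$ rather than $\frac13$. After this correction the two independent calculations agree exactly.

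\section{$H_0$ on an arbitrary Vassiliev invariant}

Let $\psi$ have order $n\geq1$, and let $\gamma$ be any loop with one triple point and noncoplanar tangents. Take any diagram $(A,B,C)$ of degree $n-1$ on three strands. For each chord, push a thin finger of the loop from the position of one end until it touches the position of the other end, staying away from $x$. The result is a loop with $n-1$ double points and diagram $(A,B,C)$. One of its resolutions is isotopic to $\gamma$, and the others differ from it by at most $n-1$ crossing changes.

The prime adds one chord, and $w$ vanishes above degree $n$. By (Z1), the alternating sum of ${\cal H}\psi$ over the resolutions therefore involves only $w_n$, evaluated on the diagram of the double points. For the rest of the argument we write $w$ for $w_n$. If $H_0\psi$ vanishes on all the loops within $n-1$ crossing changes of $\gamma$, then
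\begin{equation}
\cyc\bigl[w'(A\ov B|C)+w'(\ov AB|C)\bigr]=0\qquad\mbox{for all }(A,B,C).
\label{symbol}
\end{equation}

Three special cases of this equation suffice. For $B=C=1$ it reduces, by (\ref{sym}), to $6w'(A|1)=0$. For $C=1$ it then becomes $2[w'(A|B)+w'(\ov A|B)]=0$, that is,
\begin{equation}
w'(\ov A|B)=-w'(A|B)=w'(A|\ov B).
\label{a}
\end{equation}
For odd arguments $U,V,Y$ it gives
\begin{equation}
w'(UV|Y)+w'(VY|U)+w'(YU|V)=0 .
\label{b}
\end{equation}
We now prove the following statement.

\medskip\noindent
$(*)$ {\it A weight system of degree $n\geq1$ that satisfies (\ref{a}) and (\ref{b}) vanishes unless $n=2$. For $n=2$ it is a multiple of the weight system of $J_2$.}
\medskip

{\it First step: each lobe of a chord can be rotated separately.} For odd $U$ and $V$ we have $\ov{UV}=VU$, so (\ref{a}) gives $w'(UV|Y)=\frac12w'([U,V]|Y)$. Equation (\ref{b}) thus reads
\[
w'([U,V]|Y)+w'([V,Y]|U)+w'([Y,U]|V)=0 .
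\]
Let $Y$ be a letter $s$. The four term relation and (\ref{sym}) give $w'([V,s]|U)=w'([s,U]|V)$, whence
\begin{equation}
w'([U,V]|s)+2w'([s,U]|V)=0 .
\label{key}
\end{equation}
Let $U$ also be a letter $u$. The four term relation gives $w'([u,V]|s)=w'([s,u]|V)$, so (\ref{key}) becomes $3w'([s,u]|V)=0$. By (\ref{a}), $w'$ depends only on the odd part of each lobe. Hence $w'([s,u]|B)=0$ for every word $B$, and a further use of (\ref{4T}) gives
\[
w'(s|\,[u,B])=0 .
\]
So a lobe can be rotated cyclically whenever the opposite lobe is a single letter. This makes the first term of (\ref{key}) vanish for all odd $U$ and $V$, leaving $w'([s,U]|V)=0$. Since $\ov{[s,A]}=[s,\ov A]$, equation (\ref{a}) extends this to arbitrary words:
\[
w'([s,A]|B)=\tfrac14\,w'([s,A-\ov A]\,|\,B-\ov B)=0 .
\]
Therefore
\begin{equation}
w'(A_1A_2|B)=w'(A_2A_1|B),
\label{rot}
\end{equation}
and the same holds for the second lobe.

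\medskip
{\it Second step: $w$ vanishes on any diagram with two chords that do not cross.} Such a diagram has the form $tPt\,S_1\,sQs\,S_2$. Rotating the second lobe of $t$ brings its weight to the form
\[
F(P,Q,S):=w(tPt\;sQs\;S)=w'(P|sQsS)=w'(Q|StPt),
\]
with $S=S_2S_1$. The last two expressions and (\ref{a}) show that $F$ changes sign when $P$ is overlined, and also when $Q$ is overlined. Next we overline the whole lobe $sQsS$ and rotate it:
\[
F(P,Q,S)=-w'(P|\ov S\,s\ov Qs)=-F(P,\ov Q,\ov S)=F(P,Q,\ov S).
\]
Finally, rotating $StPt$ into $PtSt$ gives $F(P,Q,S)=F(S,Q,P)$. These properties together imply
\[
F(P,Q,S)=F(P,Q,\ov S)=F(\ov S,Q,P)=-F(S,Q,P)=-F(P,Q,S),
\]
so $F=0$.

\medskip
{\it Third step: the remaining diagram.} The only diagram in which all the chords cross one another is $s_1\cdots s_n\,s_1\cdots s_n$. For $n\geq3$ we rotate the first lobe of $s_1$:
\[
w(s_1\cdots s_n\,s_1\cdots s_n)=w(s_1\,s_3\cdots s_n\,s_2s_1s_2\,s_3\cdots s_n).
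\]
On the right $s_2$ and $s_3$ do not cross, so the weight is zero by the second step. For $n=1$, (\ref{a}) gives $w'(1|1)=0$. For $n=2$ the second step gives $w(ttss)=0$, and only $w(tsts)$ is free. The weight system of $J_2$ vanishes on $ttss$ and equals $-3$ on $tsts$. This proves $(*)$.
\medskip

It follows that a wavefunction of order $1$, or of order $n\geq3$, violates the constraint on some loop within $n-1$ crossing changes of $\gamma$. A solution of order $2$ has the same top weight system as some multiple of $J_2$. Subtracting that multiple leaves a solution of lower order, which must be a constant. Conversely, the constants and $J_2$ are solutions. Since $J_n$ has order exactly $n$ by (\ref{star}), the proof of (II) is complete.

The failure at orders $n\geq3$ was detected through crossing changes far from $x$. It therefore cannot be removed by a different treatment of the intersection. For instance, equation (\ref{symbol}) is unchanged if each $\psi'$ in (\ref{ham}) is read as a finite difference between an overcrossing and an undercrossing, with the other contacts at $x$ resolved in any fixed way. Nor can the failure be removed by passing to extended loops, because these include the ordinary ones.

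\subsection{The solutions with cosmological constant}

By (\ref{known}), the two series
\[
G_\Lambda=1+O(\Lambda),\qquad
N_\Lambda:=\frac{K_\Lambda-G_\Lambda}{\Lambda^2}=\frac{G_\Lambda(J_\Lambda-1)}{\Lambda^2}=J_2+O(\Lambda)
\]
are annihilated by $H_\Lambda$. Let $\Psi=\sum_{m\geq0}\Lambda^m\psi_m$ be any solution with every $\psi_m$ of finite order. No relation between $m$ and the order of $\psi_m$ is assumed.

The lowest equation is $H_0\psi_0=0$, so $\psi_0=a_0+b_0J_2$ by (II). Then $(\Psi-a_0G_\Lambda-b_0N_\Lambda)/\Lambda$ is a solution of the same kind. Repeating the argument we obtain
\begin{equation}
\Psi=a(\Lambda)\,G_\Lambda+b(\Lambda)\,N_\Lambda .
\end{equation}
The series $a$ and $b$ are unique because $1$ and $J_2$ are independent. This proves (III).

\subsection{The Mandelstam identities}

Cyclicity and invariance under reversal hold for all our wavefunctions. The remaining identity is
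\begin{equation}
\psi(\gamma_1\gamma_2\gamma_3)+\psi(\gamma_1\gamma_2\ov\gamma_3)=
\psi(\gamma_2\gamma_1\gamma_3)+\psi(\gamma_2\gamma_1\ov\gamma_3).
\label{mand}
\end{equation}
Suppose that $\psi$ has order $n$ and satisfies (\ref{mand}) on the loops with a triple point. Taking alternating sums over $n$ double points, we find that its top weight system obeys
\begin{equation}
w\bigl([A,B]\,(C+\ov C)\bigr)=0\qquad\mbox{for all }(A,B,C).
\label{mandw}
\end{equation}
Let ${\cal M}_n$ be the space of weight systems of degree $n$ with this property. Any element of ${\cal M}_n$ gives in turn a wavefunction satisfying (\ref{mand}), term by term in $Z$.

The weight system of $K_n$ lies in ${\cal M}_n$, because $M+\ov M$ is a multiple of the unit matrix. That of $\varphi_G^n$ also does, because it takes the same value on all the diagrams of degree $n$. The two are independent for $n\geq2$, since replacing $ttss$ by $tsts$ in a product of isolated chords multiplies the first by $-1/3$ and leaves the second unchanged.

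In Appendix II we deduce from $(*)$ that
\begin{equation}
\dim{\cal M}_n\leq\dim{\cal M}_{n-1}\qquad(n\geq3).
\label{dim}
\end{equation}
There are two diagrams of degree $2$ on the circle, and one in each of the degrees $0$ and $1$. Hence $K_n$ and $\varphi_G^n$ span ${\cal M}_n$ for every $n$. Subtracting a suitable combination of them lowers the order of $\psi$ and preserves (\ref{mand}). Induction on $n$ proves (IV).

Appendix II also shows that no nonzero element of ${\cal M}_n$, $n\geq3$, vanishes on all the diagrams with an isolated chord. Thus every framing independent invariant of order $n\geq3$ violates the Mandelstam identities. This includes all the $J_n$ with $n\geq3$.

\section{Conclusions}

The failure found in \cite{Gr1} at third order is the general rule. The conjecture of \cite{BrGaPu3} is false for every $n\geq3$, and it cannot be repaired by adding other Vassiliev invariants or powers of the self-linking number. The proposal of restricting the domain is also limited by (II). A set of loops on which $J_n$ solves the constraint cannot contain a noncoplanar triple point loop together with all its neighbors within $n-1$ crossing changes.

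Within the invariants of finite order, the two questions that close \cite{Gr1} are answered. The Mandelstam identities leave two invariants at each order $n\geq2$. The Hamiltonian leaves only the constant, $J_2$, and, for $\Lambda\neq0$, the Kauffman bracket and the exponential of the Gauss number.

These conclusions have a definite scope. They say nothing about invariants that are not of finite order, other than formal series of such invariants. Statements (I)--(III) concern the doubly densitized operator (\ref{ham}) and the formal loop derivative behind it. They make no claim about the singly densitized constraint of \cite{DiGaGrPu}. Nor do they cover the skein relation operator of \cite{GaPuGen}, which has been reported to annihilate $J_3$ \cite{Pu} and is therefore a different operator. Statement (IV) applies whichever Hamiltonian is chosen. Any search for further single loop states of finite order can be confined to the span of the $K_m$ and the $\varphi_G^m$.

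\section*{Appendix I}

Here we obtain (\ref{ham}) and (\ref{det}) from the operators of \cite{Gr1}. The Hamiltonian of that paper is $H_0\psi=2\psi({\cal F}_{ab}(x)\times{\bf R}^{(ax,bx)})$. The product with ${\cal F}_{ab}(x)$ is the loop derivative at $x$. The combination ${\bf R}^{(ax,bx)}$ cuts the loop at two passages through $x$, reverses one portion, and averages over the two orientations of the loop. On an ordinary loop this means
\[
H_0\psi(\gamma)={\cal S}(\gamma)+{\cal S}(\ov\gamma),\qquad
{\cal S}(\gamma)=\sum_{m\neq q}T_m^{ax}T_q^{bx}\,\Delta_{ab}(x)\,\psi(\gamma_{mq}\ov{\gamma_{qm}}),
\]
where $\gamma_{mq}$ runs from the passage $m$ to the passage $q$.

We insert (\ref{loopder}). Because of $\epsilon_{abc}$, only three distinct passages contribute. Fix $m<q<r$. For the pair $(m,q)$ the rerouted loop is $\gamma_1\ov\gamma_3\ov\gamma_2$. It meets the passage $r$ between $\ov\gamma_3$ and $\ov\gamma_2$ with tangent $-T_r$, and so it contributes
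\[
\tau_{mqr}\,\psi'(\gamma_1\ov\gamma_3|\ov\gamma_2)=\tau_{mqr}\,\psi'(\gamma_3\ov\gamma_1|\gamma_2).
\]
For the pair $(q,m)$ the loop is $\gamma_2\gamma_3\ov\gamma_1$. The third tangent is now $+T_r$, but the first two are interchanged, so the contribution is the same. The other pairs follow by cyclic permutation, and
\[
{\cal S}(\gamma)=2\sum_{m<q<r}\tau_{mqr}\cyc\psi'(\gamma_1\ov\gamma_2|\gamma_3).
\]
The loop $\ov\gamma$ has portions $(\ov\gamma_2,\ov\gamma_1,\ov\gamma_3)$ and tangents $(-T_r,-T_q,-T_m)$, which give the same $\tau_{mqr}$. Since $\psi'(\ov\gamma_2\gamma_1|\ov\gamma_3)=\psi'(\ov\gamma_1\gamma_2|\gamma_3)$, the term ${\cal S}(\ov\gamma)$ supplies the second half of (\ref{ham}).

The determinant of the metric contains no loop derivative. In Sects.~3 and 4 of \cite{Gr1} it is shown that $\frac12\det q\,\psi=-\frac12\Sigma_1-\Sigma_2$, where on ordinary loops
\begin{align*}
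\Sigma_1&=-2\sum_{m<q<r}\tau_{mqr}\cyc\psi(\gamma_1\ov\gamma_2\gamma_3),\\
\Sigma_2&=-2\sum_{m<q<r}\tau_{mqr}\cyc\psi(\gamma_3\ov\gamma_2\gamma_1).
\end{align*}
This is (\ref{det}).

\section*{Appendix II}

Here we prove (\ref{dim}). Let $w\in{\cal M}_n$. By cyclicity, (\ref{mandw}) is equivalent to $w(A\,[B,E])=0$ for every even $E$. In other words, an even factor can be moved to any position inside $w$. This way of reading the $SL(2)$ trace identities is familiar from the theory of character varieties \cite{BrHi}.

The word $tt$ is even, so its position in a diagram is immaterial. Consequently
\[
(\partial w)(D):=w(tt\,D)
\]
is a weight system of degree $n-1$, and it satisfies (\ref{mandw}). We thus have a linear map $\partial:{\cal M}_n\to{\cal M}_{n-1}$. It is enough to show that $\partial w=0$ implies (\ref{a}) and (\ref{b}), for then $(*)$ makes $\partial$ injective when $n\geq3$.

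Assume $\partial w=0$. Moving the even factor $A+\ov A$ past $t$ we get
\[
w'(A+\ov A|B)=w\bigl(tt\,(A+\ov A)B\bigr)=0,
\]
which together with (\ref{sym}) is (\ref{a}).

Now let $U,V,Y$ be odd, and write $\{t,U\}=tU+Ut$. The combinations $\{t,U\}$, $\{t,V\}$ and $\{t,Y\}$ are even. We have the identity of words
\[
t\,UVY+UVY\,t=\{t,U\}VY-U\{t,V\}Y+UV\{t,Y\}.
\]
Multiply it on the left by $t$ and apply $w$. The left side gives zero, because both terms contain an isolated chord. On the right we move each even factor next to the first $t$ and drop the terms containing $tt$. What remains is
\[
w'(U|VY)-w'(V|UY)+w'(Y|UV)=0 .
\]
By (\ref{a}), $w'(V|UY)=-w'(V|YU)$. Using (\ref{sym}) we obtain (\ref{b}), and (\ref{dim}) follows.

\end{document}
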